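\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\co}{\mathcal O}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Spectral curves of commuting differential operators\\ in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the spectral curves of commuting ordinary differential operators in characteristic $p$: a curve with one place at infinity occurs if and only if $p$ is not a Weierstrass gap at this place.

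We then consider the question whether every curve is the spectral curve of commuting operators with polynomial coefficients. The answer is negative in every positive characteristic and over the ring of algebraic integers. Over $\overline{\mathbb Q}$ we show that such operators must have large denominators at every prime of good reduction which is smaller than the gonality of the reduced curve. These obstructions hold for operators of all ranks and degrees. The question over $\mathbb C$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Over an algebraically closed field $K$ of characteristic zero, every affine curve with one place at infinity is the spectrum of a commutative subring of $D_1(K)=K[[x]][\partial]$ containing a monic operator of positive order. This is a part of the classical theory of Burchnall and Chaundy, Krichever and Mumford \cite{BC}, \cite{Kr}, \cite{Mu}. The subrings of rank one with a given curve correspond to sheaves with vanishing cohomology, and Guo and Zheglov \cite{GZ} parametrised them by normal forms, which can be written as matrices over a polynomial ring.

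Much less is known for the Weyl algebra $A_1(K)=K[x][\partial]$. Dixmier \cite{Di} found in it commutative subrings with elliptic spectral curves. Mironov \cite{Mi} constructed examples of every genus, and Mokhov \cite{Mo} examples of every genus and every rank greater than one. Mironov and Zheglov \cite{MZ} studied the equation of a curve as an equation to be solved in $A_1$, in connection with a conjecture of Berest on the orbits of its solutions. This leads to a basic question: \emph{does every curve occur?} The rank and the degrees of a solution are not known in advance, so a negative answer needs an obstruction which does not depend on them.

In this paper we find such an obstruction. It is arithmetic, and for operators with power series coefficients in positive characteristic it is the only one. (For the terminology see the list of notations below.)

\begin{theorem}\label{T:charp}
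Let $k$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a curve algebra over $k$ with pointed curve $(C,\infty)$. The following statements are equivalent:
\begin{enumerate}
\item $B$ is isomorphic to a subalgebra of $D_1(k)$ containing an operator of positive order;
\item $p$ is a non-gap of $(C,\infty)$;
\item for every $r>p$ prime to $p$, $B$ is isomorphic to a subalgebra of $D_1(k)$ of rank $r$ whose elements have constant highest coefficients.
\end{enumerate}
In particular, if $p$ is a gap, then $B$ does not embed into $A_1(k)$.
\end{theorem}

In the next two theorems $K$ is a field with a non-archimedean absolute value, $O$ is its valuation ring, and $k$ is an algebraic closure of the residue field. We assume that $k$ has characteristic $p>0$.

\begin{theorem}\label{T:integral}
Let $\cb$ be a finitely generated commutative $O$-algebra such that $\bar B=\cb\otimes_O k$ is a domain of dimension one, and let $\bar C$ be the smooth projective model of $\Spec\bar B$.
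\begin{enumerate}
\item If $\bar B$ is a curve algebra and $p$ is a gap of $(\bar C,\infty)$, then every $O$-homomorphism $\cb\to A_1(O)$ has image $O$.
\item If $\gon\bar C>p^n$, then every $O$-homomorphism $\cb\to A_n(O)$ has image $O$.
\end{enumerate}
\end{theorem}

For instance, commuting operators $P,Q\in\overline{\mathbb Z}[x][\partial]$ with $Q^3=P^4+P$ are necessarily scalars. So denominators cannot be avoided, and the third theorem says how large they must be. For $P\in A_1(K)$ let $\|P\|$ be the maximal absolute value of a coefficient of $P$.

\begin{theorem}\label{T:denominators}
Assume that $K$ has characteristic zero. Let $\cc$ be a smooth projective curve over $O$ with geometrically connected fibres and a section $\infty$, and suppose that $\gon(\cc\otimes k)>p$. Put $\cb=\co(\cc\setminus\infty)$. Let $u\in\cb$ have a pole of order $a>0$ on both fibres of $\cc$. Then every $K$-homomorphism $\varphi:\cb\otimes K\to A_1(K)$ with image different from $K$ satisfies
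$$
\|\varphi(u)\|\ge |p|^{-a/(2p)}.
$$
\end{theorem}

\begin{cor}\label{C:factorial}
Let $\ell$ be an odd prime, and let $P,Q\in A_1(\overline{\mathbb Q})$ be commuting operators, not both scalar, with
$$
Q^\ell=P^{\ell+1}+P .
$$
If $N$ is a positive integer and $NP\in A_1(\overline{\mathbb Z})$, then
$$
N\ \ge\ \prod_{p<\ell}p^{\,\ell/(2p)}=\exp\Bigl(\tfrac12\,\ell\log\ell+O(\ell)\Bigr).
$$
\end{cor}

These results do not settle the question over $\mathbb C$ or $\overline{\mathbb Q}$, where arbitrary denominators are allowed; see remark \ref{R:limits}. We also do not know which of the curves from theorem \ref{T:charp} occur in $A_1(k)$.

Several ingredients of the proofs have known origins. The matrix form of section \ref{S:matrix} is the direct image under $x\mapsto x^p$. It is an analogue of the matrix form from \cite{GZ}, with $x$ in place of $\partial$. Modulo $p$ it reflects the Azumaya property of the Weyl algebra \cite{Re}, which was applied to the Dixmier conjecture in \cite{Ts}, \cite{BK}. In characteristic zero it is a standard tool of the theory of $p$-adic differential equations \cite{CD}, \cite{Ke}. Eigenvalues of matrix evaluations were recently used in \cite{NC} to determine the commutative subfields of the free skew field. Our existence proof is Krichever's construction with the Artin--Hasse series in place of the exponential. Such replacements appear in the $p$-adic soliton theory of \cite{An}, \cite{KY}.

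The paper is organised as follows. In section \ref{S:obstruction} we combine the matrix form with Abel's theorem, and obtain the necessity in theorem \ref{T:charp} together with theorem \ref{T:integral}. In section \ref{S:BA} we construct commuting operators in characteristic $p$. In section \ref{S:denominators} we prove theorem \ref{T:denominators} and give examples. There the entries of the matrix form no longer commute, and we study its Dieudonn\'e determinants on a family of polydiscs.

\subsection{List of notations}

1. For a commutative ring $R$, $A_n(R)$ is the $n$-th Weyl algebra over $R$, and $D_1(R)=R[[x]][\partial]$ is the ring of finite sums $\sum a_i(x)\partial^i$ with $\partial a=a\partial+a'$. There are no divided powers. The \emph{rank} of a commutative subring is the greatest common divisor of the orders of its elements. $M_r(R)$ is the matrix ring, and $\overline{\mathbb Z}$ is the ring of all algebraic integers.

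2. Let $k$ be algebraically closed. A \emph{curve algebra} is a finitely generated commutative $k$-domain $B$ whose normalisation is $\co(C\setminus\infty)$ for a smooth projective curve $C$ and a point $\infty\in C$. A number $m>0$ is a \emph{non-gap} of $(C,\infty)$ if some rational function on $C$ has pole divisor exactly $m\infty$, and a \emph{gap} otherwise. The \emph{gonality} $\gon C$ is the least degree of a non-constant map $C\to\mathbb P^1$. Gaps and gonality do not change under an extension of algebraically closed fields.

3. Every non-archimedean valued field embeds into a field which is
\begin{equation}\label{E:big}
\mbox{algebraically closed and spherically complete, with value group }\mathbb R_{>0}.
\end{equation}
Spherical completeness means that every chain of closed discs has a common point. The hypotheses of theorems \ref{T:integral} and \ref{T:denominators} are preserved by extension of scalars. In their proofs we therefore assume that $K$ satisfies \eqref{E:big}, so that $k$ is its residue field. A bar denotes reduction.

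\section{The obstruction in positive characteristic}\label{S:obstruction}

\subsection{The matrix form of a differential operator}\label{S:matrix}

Fix a prime $p$ and a commutative ring $R$, and put
$$
A'(R)=R\langle X,Y\rangle/(YX-XY-p).
$$
Let $e_0,\dots,e_{p-1}$ be a basis of a free right $A'(R)$-module. Define two endomorphisms of this module by
\begin{equation}\label{E:psi}
\begin{aligned}
x\,e_i&=e_{i+1}\quad(0\le i<p-1), &\qquad x\,e_{p-1}&=e_0X,\\
\partial\,e_i&=e_{i-1}(XY+i)\quad(0<i\le p-1), & \partial\,e_0&=e_{p-1}Y.
\end{aligned}
\end{equation}
Then $x\partial\, e_i=e_i(XY+i)$ and $\partial x\,e_i=e_i(XY+i+1)$ for all $i$; for $i=p-1$ the second equality is the relation $YX=XY+p$. So we get a homomorphism
$$
\psi:A_1(R)\longrightarrow M_p(A'(R)).
$$

Let $k$ be a field of characteristic $p$. Then $A'(k)=k[X,Y]$ is commutative. Since $\psi(x)^p=X$, the map $\psi$ extends to a homomorphism $D_1(k)\to M_p(k[[X]][Y])$. Taking tensor powers, we also get a homomorphism
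$$
\psi:A_n(k)\longrightarrow M_{p^n}(k[X_1,Y_1,\dots,X_n,Y_n]).
$$

\begin{lemma}\label{L:leading}
Let $k$ have characteristic $p$.
\begin{enumerate}
\item If $0\ne P\in D_1(k)$ has order $m$, then $\psi(P)$ is a polynomial of degree $m$ in $Y$ with highest coefficient in $GL_p(k((X)))$.
\item If $0\ne P\in A_n(k)$, then $\det\psi(P)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:psi}, $\psi(\partial)-Y\psi(x)^{p-1}$ is a constant matrix. So, if $c(x)$ is the highest coefficient of $P$, the coefficient of $Y^m$ in $\psi(P)$ is $\psi(c(x)x^{m(p-1)})$. This is the matrix of multiplication by a non-zero element of the field $k((x))$, considered as a vector space over $k((x^p))$. This proves item 1.

In item 2, let $\sigma(x,\xi)$ be the principal symbol of $P$. The part of $\psi(P)$ of highest total degree in $Y_1,\dots,Y_n$ is the matrix of multiplication by the non-zero element $\sigma(x,x_1^{p-1}Y_1,\dots,x_n^{p-1}Y_n)$ of the domain $k[x,Y]$. Its determinant is non-zero.
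\end{proof}

\subsection{The divisor of eigenvalues}

\begin{lemma}\label{L:Abel}
Let $C$ be a smooth projective curve over an algebraically closed field $k$, let $U\subset C$ be a non-empty affine open set, and let $L\supset k$ be a field. Let $\iota:\co(U)\to M_r(L(t))$ be a $k$-homomorphism, and let $\chi_b$ be the characteristic polynomial of $\iota(b)$.
\begin{enumerate}
\item If some $\chi_b$ has a coefficient outside $L$, then $\gon C\le r$.
\item Let $U=C\setminus\infty$. Suppose that for some $b$ the coefficients of $\chi_b$ lie in $L[t]$, and all its roots have a pole at every place over $t=\infty$. Then $r$ is a non-gap of $(C,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. The space $L(t)^r$ is a module of finite length over the Dedekind ring $\co(U)\otimes_kL(t)$. Its Fitting ideal defines an effective divisor $Z$ of degree $r$ on $C\otimes L(t)$. Over an algebraic closure of $L(t)$ the matrices $\iota(b)$ can be made simultaneously triangular. Hence $Z=z_1+\dots+z_r$, and the roots of $\chi_b$ are $b(z_1),\dots,b(z_r)$.

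Effective divisors of degree $r$ are parametrised by the projective variety $C^{(r)}$. So $Z$ extends to a morphism $\mathbb P^1_L\to C^{(r)}_L$, $\tau\mapsto Z_\tau$. A morphism from $\mathbb P^1$ to an abelian variety is constant, and therefore all divisors $Z_\tau$ are linearly equivalent.

In item 1 the family $Z_\tau$ is not constant, so $\gon C\le r$. In item 2 the function $b$ is not constant. Thus a point $z_i$ specialises to $\infty$ at a given place if and only if $b(z_i)$ has a pole there. So $Z_\infty=r\infty$, while $Z_0$ does not contain $\infty$. A function with divisor $Z_0-Z_\infty$ shows that $r$ is a non-gap.
\end{proof}

\begin{cor}\label{C:Abel}
If $r<\gon C$, then for every $k$-homomorphism $\co(U)\to M_r(k(t_1,\dots,t_m))$ all polynomials $\chi_b$ have coefficients in $k$.
\end{cor}

\begin{proof}
Apply item 1 to each variable $t_i$, with $L$ generated by the other variables.
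\end{proof}

\begin{Prop}\label{P:necessary}
Let $k$ be algebraically closed of characteristic $p$. Let $B$ be a finitely generated commutative $k$-domain of dimension one, with smooth projective model $C$.
\begin{enumerate}
\item Let $B$ be a curve algebra. If $B\subset D_1(k)$ and $B$ contains an operator of positive order, or if $B\subset A_1(k)$, then $p$ is a non-gap of $(C,\infty)$.
\item If $B\subset A_n(k)$, then $\gon C\le p^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
By lemma \ref{L:leading}, non-zero elements of $B$ go to matrices with non-zero determinant. So in both items $\psi|_B$ extends to the field $k(C)$.

1. Let $P\in B$ have order $m>0$. Put $L=k((X))$ and $t=Y$. The entries of $\psi(P)$ lie in $L[t]$, and the matrix $t^{-m}\psi(P)$ is regular and invertible at $t=\infty$. So $P$ satisfies the hypothesis of lemma \ref{L:Abel}, item 2. If $B\subset A_1(k)$ contains no operator of positive order, then $B\subset k[x]$, the curve $C$ is rational, and there are no gaps.

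2. An element $b\in B\setminus k$ is transcendental over $k$, and $\psi$ is injective. By the Cayley--Hamilton theorem $\chi_b$ has a coefficient outside $k$. Now apply corollary \ref{C:Abel}.
\end{proof}

This proves the implication $1\Rightarrow2$ and the last assertion of theorem \ref{T:charp}.

\subsection{Operators with integral coefficients}

\begin{proof}[Proof of theorem \ref{T:integral}]
Let $\varphi:\cb\to A_n(O)$ have image different from $O$, where $n=1$ in item 1. The reduction of $\varphi$ may be constant, so we first rescale the variables. Let $b_1,\dots,b_l$ generate $\cb$, and write
$$
\varphi(b_i)=\sum c_{i,\mu,\nu}\,x^\mu\partial^\nu .
$$
Choose $\lambda\in K$ such that $|\lambda|$ is the maximum of $|c_{i,\mu,\nu}|^{1/(|\mu|+|\nu|)}$ over all $i$ and all $(\mu,\nu)\ne0$. Then $0<|\lambda|\le1$.

The image of $\varphi$ lies in the $O$-algebra $A_\lambda$ generated by the elements $\lambda x_j,\lambda\partial_j$. This algebra is free over $O$ on the ordered monomials. By the choice of $\lambda$, the image of the induced map $\bar B\to A_\lambda\otimes k$ is different from $k$. The ring $A_\lambda\otimes k$ is $A_n(k)$ if $|\lambda|=1$, and a commutative polynomial ring if $|\lambda|<1$. In both cases it is a domain. So the kernel of our map is a non-maximal prime ideal of $\bar B$, hence zero.

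If $|\lambda|=1$, this contradicts proposition \ref{P:necessary}. If $|\lambda|<1$, corollary \ref{C:Abel} with $r=1$ shows that $\bar C$ is rational, which contradicts the hypothesis of either item.
\end{proof}

\section{Baker--Akhiezer functions in positive characteristic}\label{S:BA}

In this section we prove the implication $2\Rightarrow3$ of theorem \ref{T:charp}. The implication $3\Rightarrow1$ is trivial. The field $k$ is algebraically closed of characteristic $p$.

\begin{Prop}\label{P:BA}
Let $\Sigma$ be a smooth projective curve over $k$, let $q\in\Sigma$, and put $R=\co(\Sigma\setminus q)$. Suppose that there are $t\in R$ and a formal local parameter $s$ at $q$ such that
$$
\varepsilon:=t-s^{-p}\in s\,k[[s]].
$$
Then there is an embedding $R\to D_1(k)$ which sends a function with a pole of order $m$ to an operator of order $m$ with constant highest coefficient.
\end{Prop}

\begin{proof}
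Take a line bundle $\cf$ on $\Sigma$ with $H^0(\Sigma,\cf)=H^1(\Sigma,\cf)=0$, for instance a general one of degree $g(\Sigma)-1$. Identify its completed stalk at $q$ with $sk[[s]]$. Then $W=H^0(\Sigma\setminus q,\cf)$ becomes an $R$-submodule of $k((s))$, and the vanishing of cohomology means that
$$
k((s))=W\oplus sk[[s]].
$$

The Artin--Hasse series $\exp\bigl(\sum_{j\ge0}T^{p^j}/p^j\bigr)$ has $p$-integral coefficients. Reduce it modulo $p$ and substitute $T=x/s$. We get a series $E\in k((s))[[x]]$ with
$$
E\equiv1\pmod x,\qquad E^{-1}\frac{\partial E}{\partial x}=s^{-1}+\sum_{j\ge1}x^{p^j-1}s^{-p^j}.
$$
The first property and successive approximation in $x$ give
\begin{equation}\label{E:decomp}
k((s))[[x]]=W[[x]]\oplus E\cdot s\,k[[s,x]].
\end{equation}

The logarithmic derivative of $E$ has poles of unbounded order in $s$. We cancel them with the help of $t$. Put
$$
\nabla=\frac{\partial}{\partial x}-\sum_{j\ge1}x^{p^j-1}\,t^{p^{j-1}} .
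$$
This operator on $k((s))[[x]]$ commutes with $R$, preserves $W[[x]]$, and satisfies $[\nabla,c(x)]=c'(x)$. So we obtain an action of $D_1(k)$ commuting with $R$, in which $\partial$ acts as $\nabla$. Since $s^{-p^j}=t^{p^{j-1}}-\varepsilon^{p^{j-1}}$ for $j\ge1$, we have
\begin{equation}\label{E:gauge}
E^{-1}\,\nabla\,E=\frac{\partial}{\partial x}+s^{-1}-\sum_{j\ge1}x^{p^j-1}\varepsilon^{p^{j-1}},
\end{equation}
and the last sum lies in $sk[[s,x]]$.

Decomposing $E$ according to \eqref{E:decomp}, we find an element
$$
\Psi\in W[[x]]\cap E\cdot(1+sk[[s,x]]).
$$
By \eqref{E:gauge} and induction on $i$,
$$
\nabla^i\Psi\in W[[x]]\cap E\cdot s^{-i}(1+sk[[s,x]])\qquad\mbox{for all }i\ge0.
$$
In particular, no non-zero element of $D_1(k)$ kills $\Psi$.

Let $b\in R$ have a pole of order $m$. Then $b\Psi$ belongs to $W[[x]]\cap E\cdot s^{-m}k[[s,x]]$. Subtracting suitable $k[[x]]$-multiples of $\nabla^m\Psi,\dots,\nabla\Psi,\Psi$, we get an element of $W[[x]]\cap E\cdot sk[[s,x]]$, which is zero by \eqref{E:decomp}. So $b\Psi=L_b\Psi$ for a unique $L_b\in D_1(k)$. Its order is $m$, and its highest coefficient is the coefficient of $s^{-m}$ in $b$. Finally,
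$$
L_bL_{b'}\Psi=L_bb'\Psi=b'L_b\Psi=bb'\Psi .
$$
So $b\mapsto L_b$ is an injective homomorphism of $k$-algebras.
\end{proof}

\begin{proof}[Proof of the implication $2\Rightarrow3$]
Let $h$ be a function on $C$ with pole divisor $p\infty$, and let $r>p$ be prime to $p$. Let $\Sigma$ be the smooth projective curve with function field $k(C)(t)$, where $t^r=h$. Since $p$ and $r$ are coprime, $\Sigma\to C$ has degree $r$ and is totally and tamely ramified over $\infty$. Let $q$ be the point over $\infty$. The ring $R=\co(\Sigma\setminus q)$ contains $B$ and $t$.

Choose a local parameter $z$ at $\infty$ with $h=z^{-p}(1+O(z))$, and a formal parameter $s$ at $q$ with $s^r=z$. After multiplying $t$ by a root of unity we have
$$
t=s^{-p}(1+O(s^r))=s^{-p}+O(s^{r-p}).
$$
So proposition \ref{P:BA} applies. An element of $B$ with a pole of order $m$ at $\infty$ goes to an operator of order $rm$. The field of fractions of $B$ is $k(C)$, so these numbers $m$ have greatest common divisor one. Thus the rank is $r$.
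\end{proof}

\begin{ex}
In characteristic two, a smooth curve $C\setminus\infty$ of genus at least two is spectral if and only if $C$ is hyperelliptic and $\infty$ is a ramification point of the double cover of $\mathbb P^1$. On the other hand, if $p\ge2g$, then every pointed curve of genus $g$ is spectral, by the Riemann--Roch theorem.
\end{ex}

\section{Denominators of commuting operators}\label{S:denominators}

In this section we keep the hypotheses of theorem \ref{T:denominators} and assume \eqref{E:big}. We put $C=\cc\otimes K$ and
$$
s_0=|p|^{1/2}<1.
$$

\subsection{Matrices over valued skew fields}

Let $F$ be a skew field containing $K$ in its centre, complete with respect to a non-archimedean absolute value which extends that of $K$. Let $O_F$ be its valuation ring. The Dieudonn\'e determinant $\Det$ takes values in the abelianisation of $F^*$, see \cite{Dieu}. So $|\Det M|$ is defined for an invertible matrix $M$ over $F$. It is multiplicative, and for a block triangular matrix it is the product of the values on the diagonal blocks.

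Gaussian elimination, with a pivot of maximal absolute value at each step, gives the following two facts.
\begin{itemize}
\item A finitely generated $O_F$-submodule spanning a finite-dimensional right $F$-space is free. We call it a \emph{lattice}.
\item If $M$ has entries in $O_F$, then $|\Det M|\le1$, with equality if and only if the reduction of $M$ is invertible.
\end{itemize}

\begin{lemma}\label{L:slope}
Let $V$ be a finite-dimensional right $F$-space with a $K$-homomorphism $K(C)\to\operatorname{End}_F(V)$. Suppose that $V$ is simple for the joint action of $K(C)$ and $F$. Then there are $\lambda\in K^*$ and a lattice $\Lambda\subset V$ with $u\Lambda=\lambda\Lambda$.
\end{lemma}

\begin{proof}
Consider $V$ as a right $F[T]$-module, where the central variable $T$ acts as $u$. Let $V_0$ be a simple submodule. Then $V$ is the sum of the submodules $bV_0\simeq V_0$, $b\in K(C)^*$, hence a direct sum of copies of $V_0$. So it is enough to treat
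$$
V_0=F[T]/gF[T],\qquad g=\sum_{i=0}^dg_iT^i,\quad g_0g_d\ne0 .
$$

Suppose that the Newton polygon of $g$ has a vertex with abscissa $m$, $0<m<d$. After rescaling $T$ by an element of $K^*$ and multiplying $g$ on the right by an element of $F^*$, all coefficients of $g-T^m$ have absolute value less than one. Let $F\langle T\rangle$ be the ring of series whose coefficients tend to zero, with the maximum norm. The map
$$
F\langle T\rangle\oplus F[T]_{<m}\longrightarrow F\langle T\rangle,\qquad (f_1,f_2)\mapsto gf_1+f_2,
$$
differs from the bijective isometry $(f_1,f_2)\mapsto T^mf_1+f_2$ by an operator of norm less than one. So it is bijective. Hence $F\langle T\rangle/gF\langle T\rangle$ is a quotient of $V_0$ of dimension $m$, a contradiction.

Thus the Newton polygon is a segment. After replacing $T$ by $T/\lambda$ for a suitable $\lambda\in K^*$, we may take $g\in O_F[T]$ monic, with a unit as constant term. Then multiplication by $T$ is bijective on the lattice spanned by $1,T,\dots,T^{d-1}$.
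\end{proof}

\subsection{Norms associated with polydiscs}

For $c=(c_1,c_2)\in K^2$ and $s>0$ we denote by $(c,s)$ the closed polydisc in $K^2$ with centre $c$ and both radii equal to $s$. For an element of $A'(K)$ put
$$
\Bigl|\sum\alpha_{ij}(X-c_1)^i(Y-c_2)^j\Bigr|_{c,s}=\max|\alpha_{ij}|\,s^{i+j}.
$$
This is the usual Gauss norm, on the polydisc $(c,s)$, of the \emph{symbol} of the element, i.e.\ of the commutative polynomial obtained by writing $X$ to the left of $Y$. It depends only on the polydisc. For fixed $c$ its logarithm is a continuous piecewise linear function of $\log s$ with finitely many pieces.

Let $s>s_0$ and $|\lambda|=s$. The unit ball of this norm is the $O$-algebra generated by $(X-c_1)/\lambda$ and $(Y-c_2)/\lambda$. Their commutator $\pm p/\lambda^2$ has absolute value less than one. So the reduction of the unit ball is the commutative domain $k[\bar X,\bar Y]$. Therefore the norm is multiplicative, and it extends to an absolute value on the skew field of fractions $\mathfrak F$ of $A'(K)$. Let $F_{c,s}$ be the completion of $\mathfrak F$. Its residue field is $k(\bar X,\bar Y)$.

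\begin{lemma}\label{L:large}
Let $0\ne P=\sum c_{ij}x^i\partial^j\in A_1(K)$ and $s>1$. Then $\psi(P)$ is the product of a matrix from $GL_p(O_{F_{0,s}})$ and a scalar of absolute value
$$
\max|c_{ij}|\,s^{(i+(2p-1)j)/p}.
$$
\end{lemma}

\begin{proof}
Take $\mu\in K$ with $|\mu|=s^{1/p}$. Use the basis $e_i\mu^{-i}$, and let $\bar X,\bar Y$ be the reductions of $X/\mu^p$, $Y/\mu^p$. By \eqref{E:psi}, the matrices of $x/\mu$ and $\partial/\mu^{2p-1}$ are integral. The first one reduces to the companion matrix $J$ of $T^p-\bar X$. Since $|\mu|>1$, the second one reduces to $\bar YJ^{p-1}$. These are algebraically independent elements of the field $k(\bar X,\bar Y)[J]$. So every non-zero polynomial in them is an invertible matrix, and the lemma follows.
\end{proof}

The next lemma is about ordinary rational functions.

\begin{lemma}\label{L:descent}
Let $0\ne\delta\in K(X,Y)$ be a rational function of commuting variables. Suppose that $|\delta|_{c,s}\ge1$ for all $c$ and all $s>s_0$, and that $|\delta|_{0,s}\to\infty$ as $s\to\infty$. Then $|\delta|_{0,1}\ge s_0^{-1}$.
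\end{lemma}

\begin{proof}
Write $\delta=\alpha/\beta$ with polynomials $\alpha,\beta$. On a polydisc $(c,s)$, let $\bar\alpha,\bar\beta\in k[\bar X,\bar Y]$ be the reductions of their scalar multiples of norm one. The right derivative of $\log|\delta|_{c,s}$ with respect to $\log s$ equals $\deg\bar\alpha-\deg\bar\beta$. The left derivative equals the difference of the multiplicities of $\bar\alpha$ and $\bar\beta$ at the origin.

Put $v=|\delta|_{0,1}$. Let $\mathcal P$ be the set of polydiscs $(c,s)$ such that
$$
s\ge s_0,\qquad |\delta|_{c,s}\le vs,\qquad \deg\bar\alpha>\deg\bar\beta .
$$
It contains $(0,s_1)$, where $s_1$ is the largest point of $[1,\infty)$ at which $|\delta|_{0,s}$ attains its minimum on this ray. The members of a chain in $\mathcal P$ have a common centre, by spherical completeness. By piecewise linearity their intersection again belongs to $\mathcal P$. So, by Zorn's lemma, $\mathcal P$ has a minimal element $(c,s)$ with respect to inclusion.

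Suppose that $s>s_0$. Some irreducible polynomial divides $\bar\alpha$ to a higher power than it divides $\bar\beta$. Choose a smooth point of its zero curve which lies on no other component of $\bar\alpha\bar\beta=0$, and move the centre $c$ to a lift of this point. Now the left derivative at $s$ is a positive integer. Hence $(c,s')\in\mathcal P$ for $s'$ slightly less than $s$, a contradiction.

So $s=s_0$, and by continuity $1\le|\delta|_{c,s_0}\le vs_0$.
\end{proof}

\subsection{Proof of theorem \ref{T:denominators}}

The homomorphism $\varphi$ is injective, since its kernel is a non-maximal prime ideal. By lemma \ref{L:large} the composition $\psi\circ\varphi$ extends to a homomorphism
$$
\Phi:K(C)\longrightarrow M_p(\mathfrak F).
$$
For $b\in K(C)^*$ and $s>s_0$ put
$$
\nu_{c,s}(b)=|\Det\Phi(b)|_{c,s}.
$$
This is the absolute value of a fixed element of $\mathfrak F^*$, so it is continuous in $s$.

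\begin{Def}
A polydisc $(c,s)$ with $s>s_0$ is called \emph{outer} if $\Phi(u)^{-n}\to0$ in $M_p(F_{c,s})$ as $n\to\infty$.
\end{Def}

Informally, this means that all eigenvalues of $\Phi$ lie in the residue disc of the point $\infty$.

\begin{lemma}\label{L:outer}
Let $s>s_0$.
\begin{enumerate}
\item The polydisc $(c,s)$ is outer if and only if $\nu_{c,s}(u-\gamma)=\nu_{c,s}(u)$ for all $\gamma\in O$.
\item If it is outer, then $\nu_{c,s}(u)>1$, and $\nu_{c,s}(b)^a=\nu_{c,s}(u)^m$ for every $b\in\cb$ with a pole of order $m$ on both fibres of $\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=F_{c,s}$. Take a composition series of $F^p$ for the joint action of $K(C)$ and $F$. For each factor $V$ choose $\lambda$ and $\Lambda$ as in lemma \ref{L:slope}. The powers of a block triangular matrix tend to zero if and only if the powers of its diagonal blocks do. So the polydisc is outer if and only if $|\lambda|>1$ for all factors.

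The function $u$ defines a finite morphism $\cc\to\mathbb P^1_O$, and the preimage of infinity is the divisor $a\infty$. Hence $\cb$ is finite over $O[u]$. Similarly, the ring $\cb'$ of functions on the preimage of $\Spec O[u^{-1}]$ is finite over $O[u^{-1}]$. We consider the two kinds of factors separately.

\emph{Factors with $|\lambda|>1$.} Replace $\Lambda$ by $\cb'\Lambda$. This is again a lattice with $u\Lambda=\lambda\Lambda$, and $u^{-1}$ acts by zero on its reduction. So on $V$ we have $|\Det u|>1$, and $|\Det(1-\gamma u^{-1})|=1$ for all $\gamma\in O$.

Let $b$ be as in item 2. The function $y=b^au^{-m}$ belongs to $\cb'$, and its restriction to the section $\infty$ is a unit $y_0\in O^*$. Therefore $(y-y_0)^a\in u^{-1}\cb'$. So $y$ acts invertibly on the reduction of $\Lambda$, and $|\Det y|=1$ on $V$. This proves item 2 and the ``only if'' part of item 1.

\emph{Factors with $|\lambda|\le1$.} Replace $\Lambda$ by the lattice $\cb\Lambda$. Its reduction gives a $k$-homomorphism
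$$
\cb\otimes k\longrightarrow M_d(k(\bar X,\bar Y)),\qquad 1\le d\le p<\gon(\cc\otimes k).
$$
By corollary \ref{C:Abel}, the characteristic polynomial $\chi_V$ of $\bar u$ has coefficients in $k$. So for $\gamma\in O$ the value $|\Det(u-\gamma)|$ on $V$ is equal to one if $\chi_V(\bar\gamma)\ne0$, and is less than one if $\chi_V(\bar\gamma)=0$.

If the polydisc is not outer, then factors of the second kind exist. We can choose $\bar\gamma$ to be a root of none of the polynomials $\chi_V$, or a root of one of them. These two choices give different values of $\nu_{c,s}(u-\gamma)$.
\end{proof}

\begin{Prop}\label{P:outer}
Every polydisc of radius $s>s_0$ is outer.
\end{Prop}

\begin{proof}
Fix $c$, and let $I$ be the set of all $s\in(s_0,\infty)$ for which $(c,s)$ is outer. For large $s$ we have $(c,s)=(0,s)$. The operator $\varphi(u)$ is not a scalar, so $I$ contains all large $s$ by lemma \ref{L:large}.

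The condition $s\in I$ means that for some $n\ge1$ all entries of $\Phi(u)^{-n}$ have absolute value less than one. So $I$ is open. It is closed by lemma \ref{L:outer}, item 1, and the continuity of $\nu_{c,s}$. Hence $I=(s_0,\infty)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:denominators}]
By the Riemann--Roch theorem and base change, for large $m$ there are $b,b'\in\cb$ with poles of orders $m+1$ and $m$ on both fibres. Represent $\Det\Phi(b/b')$ by a fraction $\alpha\beta^{-1}$ with $\alpha,\beta\in A'(K)$, and let $\delta$ be the quotient of the symbols of $\alpha$ and $\beta$. By proposition \ref{P:outer} and lemma \ref{L:outer},
$$
|\delta|_{c,s}^{\,a}=\nu_{c,s}(u)>1\qquad\mbox{for all $c$ and all $s>s_0$}.
$$
By lemma \ref{L:large}, $\nu_{0,s}(u)\to\infty$ as $s\to\infty$. So lemma \ref{L:descent} gives
$$
\nu_{0,1}(u)\ge s_0^{-a}=|p|^{-a/2}.
$$
On the other hand, $\psi$ maps $A_1(O)$ into $M_p(A'(O))$. So all entries of $\Phi(u)$ have absolute value at most $\|\varphi(u)\|$ in $F_{0,1}$, and $\nu_{0,1}(u)\le\|\varphi(u)\|^p$. The theorem follows.
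\end{proof}

\begin{proof}[Proof of corollary \ref{C:factorial}]
The projective closure of the curve $v^\ell=u^{\ell+1}+u$ is smooth in every characteristic different from $\ell$. It has one point at infinity, and $u$ has a pole of order $\ell$ there.

Its canonical bundle is $\co(\ell-2)$. Every effective divisor of degree at most $\ell-1$ imposes independent conditions on forms of degree $\ell-2$. By the Riemann--Roch theorem such a divisor does not move, so the gonality is at least $\ell$.

Thus theorem \ref{T:denominators} applies to every prime $p<\ell$ and every extension of the $p$-adic absolute value to $\overline{\mathbb Q}$. It gives $|N|_p^{-1}\ge\|P\|\ge p^{\ell/(2p)}$. It remains to multiply these inequalities and to use Mertens' estimate $\sum_{p<\ell}p^{-1}\log p=\log\ell+O(1)$.
\end{proof}

\begin{ex}\label{Ex:BC}
Let $a,b$ be coprime, and consider an equation of Burchnall--Chaundy type
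$$
Q^a=P^b+\sum_{ai+bj<ab}c_{ij}P^iQ^j,\qquad c_{ij}\in\mathbb Z .
$$
Suppose that its affine curve is smooth modulo a prime $p$ which does not belong to the semigroup generated by $a$ and $b$. The non-gaps of the reduced curve are exactly the positive elements of this semigroup. So by theorem \ref{T:integral} all commuting solutions in $A_1(\overline{\mathbb Z})$ are scalar. If $a,b\ge3$, smoothness modulo $2$ is enough; this covers the equation $Q^3=P^4+P$.

For $(a,b)=(2,3)$ every prime is in the semigroup, and there is no obstruction. This agrees with Dixmier's example \cite{Di}, whose operators have integer coefficients for integer values of the parameter.
\end{ex}

\begin{rem}\label{R:limits}
Any solution over $\overline{\mathbb Q}$ in example \ref{Ex:BC} becomes integral after the substitution $(P,Q)\mapsto(N^aP,N^bQ)$ for a suitable integer $N$. This changes the equation, and its reduction at the primes dividing $N$ becomes the rational curve $Q^a=P^b$, to which our theorems do not apply. To answer the question over $\overline{\mathbb Q}$ by means of theorem \ref{T:denominators}, one would need an upper bound for the denominators of at least one solution. We have no such bound.
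\end{rem}

\end{document}
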